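\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\DeclareMathOperator*{\med}{med}
\providecommand{\norm}[1]{\lVert#1\rVert}

\title[Finding almost-periods with medians]{A median technique for finding almost-periods of convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Croot--Sisask theorem on the $L^p$-almost-periodicity of convolutions, in its original form: for all groups, for all real $p \geq 2$, and with the original constants. Earlier proofs rest on a concentration inequality for sums of independent random variables, such as that of Bernstein or of Marcinkiewicz and Zygmund. We approximate the convolution by the pointwise median of several sample averages, and then need to know only the variance of an average. The conclusion is also stronger, as one of the two terms in the original error bound disappears.
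\end{abstract}

\maketitle

\tableofcontents

\parindent 0mm
\parskip   4mm

\section{Introduction and statements of results}
Given finite subsets $A$ and $B$ of a group $G$, the convolution
\[ 1_A*1_B(x) = \sum_{b \in B} 1_A(xb^{-1}) \]
counts the ways of writing $x$ as $ab$ with $a \in A$ and $b \in B$. Croot and Sisask \cite{CS} discovered that, under a mild hypothesis, this function has many \emph{almost-periods}: translations that move it only a short distance in $L^p$. Their theorem has become a basic tool of additive combinatorics, entering for instance into Sanders's bounds for the Bogolyubov--Ruzsa lemma \cite{sanders} and Kelley and Meka's bounds for Roth's theorem \cite{KM}. The case $p=2$ is elementary, but these applications take $p$ large, and there the proofs call on a concentration inequality. The purpose of this paper is to make every $p \geq 2$ as elementary as $p = 2$.

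\subsection{Notation}
The group $G$ may be infinite and non-abelian, and the sets $A$, $B$ and $S$ below are assumed to be non-empty. We write $AB := \{ ab : a \in A,\ b \in B \}$ and $A^{-1} := \{a^{-1} : a \in A\}$, and $1_A$ is the indicator function of $A$. Norms are taken with respect to counting measure in the variable $x$, so that $\norm{f}_p^p = \norm{f(x)}_p^p = \sum_{x \in G} |f(x)|^p$. The \emph{median} of a list of $2r-1$ real numbers, written $\med$, is the $r$th entry once the list has been sorted.

\subsection{The almost-periodicity results}
The main results of \cite{CS} are its Propositions 1.1 and 1.3, which we state together.

\begin{theorem}[Croot--Sisask]\label{CS}
Let $A$, $B$ and $S$ be finite subsets of a group with $|BS| \leq K|B|$, and let $0 < \epsilon < 1$.
\begin{enumerate}
\item Some $T \subset S$ with $|T| \geq |S|/(2K)^{9/\epsilon^2}$ satisfies
\[ \norm{ 1_A*1_B(xt) - 1_A*1_B(x) }_2^2 \leq \epsilon^2 |A||B|^2 \]
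for all $t \in TT^{-1}$.
\item For each real $m \geq 1$, some $T \subset S$ with $|T| \geq |S|/(2K)^{50m/\epsilon}$ satisfies
\begin{multline*}
\norm{ 1_A*1_B(xt) - 1_A*1_B(x) }_{2m}^{2m} \\
\leq \epsilon^m |B|^m \max\left( \epsilon^m |AB||B|^m,\ \norm{1_A*1_B}_m^m \right)
\end{multline*}
for all $t \in TT^{-1}$.
\end{enumerate}
\end{theorem}

We shall prove the following statement, which contains both parts and does without the first term of the maximum.

\begin{proposition}[$L^p$-almost-periodicity, one-term version]\label{main}
Let $A$, $B$ and $S$ be finite subsets of a group with $|BS| \leq K|B|$, let $0 < \epsilon < 1$ and let $m \geq 1$ be real. Then some $T \subset S$ with
\[ |T| \geq \frac{|S|}{2K^{45m/\epsilon}} \]
satisfies
\[ \norm{ 1_A*1_B(xt) - 1_A*1_B(x) }_{2m}^{2m} \leq \epsilon^m |B|^m \norm{1_A*1_B}_m^m \]
for all $t \in TT^{-1}$. When $m=1$ the constant $45$ may be replaced by $9$.
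\end{proposition}

Since $2K^u \leq (2K)^u$ for $u \geq 1$, part (2) of Theorem \ref{CS} follows at once. For part (1), take $m=1$, replace $\epsilon$ by $\epsilon^2$ and note that $\norm{1_A*1_B}_1 = |A||B|$. The global versions for finite groups, \cite[Corollaries 1.2 and 1.4]{CS}, are the case $S = G$, $K = |G|/|B|$.

\subsection{Earlier proofs}
The method of \cite{CS} has two steps. One first shows that the convolution can be recovered approximately from a small random sample of one of the sets. One then finds, by counting, many successful samples that are translates of each other. The second step takes only a few lines if one samples with replacement, as Sanders does in \cite{sanders}, and we keep it unchanged.

The work lies in the first step. In \cite{CS} it needs a bound for the moments of the hypergeometric distribution, which is obtained in an appendix from a comparison theorem of Hoeffding, tail estimates of Bernstein type and an integration of these tails. Bloom and Sisask \cite{BS} prove a refinement, again with an appendix of moment estimates. Sanders \cite{sanders} and Croot, {\L}aba and Sisask \cite{CLS} quote instead the Marcinkiewicz--Zygmund inequality, itself derived from Khintchine's inequality by symmetrization. This has become the usual route, and it is the one followed in the recent accounts \cite[\S2.1]{fei} and \cite[\S2.1]{HKL}. Kelley and Meka \cite[Appendix C]{KM} prove the inequality they need, for even exponents, by expanding the power and counting the surviving terms, while Ben-Sasson, Ron-Zewi, Tulsiani and Wolf \cite{BRTW} use the Chernoff--Hoeffding bound in $\mathbb{F}_2^n$. The usual Khintchine-type statement, moreover, does not retain the dependence on $\norm{1_A*1_B}_m$ in Theorem \ref{CS}; see \S\ref{comparisons}.

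These inequalities are needed because the approximation is taken to be the average over the sample. The second step, however, asks only that the approximation commute with translations. This freedom has been used for other purposes in \cite[\S8]{CS} and by Hosseini, Kelley and Lovett \cite[Lemma 9]{HKL}. We use it to replace the average by a \emph{median of averages}, a classical device due to Nemirovsky and Yudin \cite{NY}, Jerrum, Valiant and Vazirani \cite{JVV} and Alon, Matias and Szegedy \cite{AMS}. Our contribution is the observation that this removes the concentration inequality from the proof altogether; we know of no earlier use of the device for almost-periodicity. For $m=1$ there is only one average, and our argument reduces to the known one.

In \S\ref{prelims} we prove the one fact about medians that we need, and in \S\ref{main_proof} we prove Proposition \ref{main}. These two sections are self-contained. Section \ref{remarks} treats general functions and compares the various bounds.

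\section{Preliminaries on medians}\label{prelims}
If a median is far from some point then so are more than half of the numbers in the list. A high power of its error is therefore at most a product of squares of independent errors, and the expectation of such a product factorizes.

\begin{lemma}[Moments of a median]\label{median}
Let $m \geq 1$, and set
\[ r := \lceil m \rceil, \qquad n := 2r-1, \qquad \gamma := \tbinom{n}{r}^{1/r} \leq 4. \]
Let $\theta \in \R$, and let $M$ be the median of independent real random variables $X_1, \ldots, X_n$, each satisfying $\E (X_i - \theta)^2 \leq v$. Then
\[ \E |M - \theta|^{2m} \leq (\gamma v)^m. \]
\end{lemma}
\begin{proof}
Either the $r$ largest or the $r$ smallest of the $X_i$ are all at least as far from $\theta$ as $M$ is. Hence
\[ |M - \theta|^{2r} \leq \sum_{\substack{I \subset \{1,\ldots,n\} \\ |I| = r}}\ \prod_{i \in I} (X_i - \theta)^2. \]
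By independence the right-hand side has expectation at most $\binom{n}{r} v^r = (\gamma v)^r$. Finally $\E|M-\theta|^{2m} \leq (\E|M-\theta|^{2r})^{m/r}$ by Jensen's inequality.
\end{proof}

For integer $m$ and identically distributed variables of mean $\theta$, this inequality is due to Larsen, Pagh and T\v{e}tek \cite[Theorem 5]{LPT}. They integrate a union bound for the tails, of which the display above is a pointwise form.

\section{Proof of the main proposition}\label{main_proof}
We arrange the sample in an array with $n$ rows and $k$ columns. Averaging along a row makes the variance small, and taking the median over the rows turns this into a bound for the $2m$th moment. The counting argument of Croot and Sisask then produces the almost-periods.

\begin{proof}[Proof of Proposition \ref{main}]
Let $r$, $n$ and $\gamma$ be as in Lemma \ref{median}, let $k$ be a positive integer to be chosen at the end, and put $f := 1_A*1_B/|B|$. For an $n \times k$ array $y = (y_{ij})$ of elements of $G$, define
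\[ M_y(x) := \med_{1 \leq i \leq n}\ \frac{1}{k} \sum_{j=1}^k 1_A(x y_{ij}^{-1}). \]
Writing $ys$ for the array $(y_{ij}s)$, we have
\begin{equation}\label{translate}
M_{ys}(x) = M_y(xs^{-1}) \quad \text{for all $x, s \in G$.}
\end{equation}

Pick the entries of $y$ independently and uniformly from $B$. For fixed $x$, each $1_A(xy_{ij}^{-1})$ takes values in $\{0,1\}$ and has mean $f(x)$. The $n$ row averages are thus independent, with mean $f(x)$ and variance at most $f(x)/k$. Applying Lemma \ref{median} and summing over $x$ gives
\begin{equation}\label{expectation}
\E \norm{M_y - f}_{2m}^{2m} \leq (\gamma/k)^m \norm{f}_m^m.
\end{equation}
Define $\delta \geq 0$ by $\delta^{2m} = 2(\gamma/k)^m \norm{f}_m^m$, and call an array $y$ with entries in $B$ \emph{good} if $\norm{M_y - f}_{2m} \leq \delta$. By Markov's inequality there are at least $|B|^{nk}/2$ good arrays.

Now consider the pairs $(y,s)$ with $y$ good and $s \in S$. The array $ys$ has its entries in $BS$, so it takes at most $(K|B|)^{nk}$ values. Some value $z$ therefore arises from at least $|S|/(2K^{nk})$ pairs. As $s$ and $z$ determine $y$, the set
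\[ T := \{ s \in S : \text{$zs^{-1}$ is good} \} \]
has at least $|S|/(2K^{nk})$ elements. For $s \in T$ and $y = zs^{-1}$, the identity \eqref{translate} gives
\[ \norm{ M_z(x) - f(xs^{-1}) }_{2m} = \norm{M_y - f}_{2m} \leq \delta. \]
So if $t = s_1 s_2^{-1}$ with $s_1, s_2 \in T$ then, replacing $x$ by $xs_1^{-1}$ and using the triangle inequality,
\begin{align*}
\norm{ f(xt) - f(x) }_{2m}^{2m} &= \norm{ f(xs_2^{-1}) - f(xs_1^{-1}) }_{2m}^{2m} \\
&\leq (2\delta)^{2m} = (c/k)^m \norm{f}_m^m,
\end{align*}
where $c := 2^{2+1/m}\gamma$. Taking $k := \lceil c/\epsilon \rceil$ and multiplying by $|B|^{2m}$ yields the required estimate.

It remains to check the constants in the size of $T$. Since $K \geq 1$ and $nk \leq n(c+1)/\epsilon$, it is enough to bound $n(c+1)$.
\begin{itemize}
\item If $m = 1$ then $n=1$ and $c = 8$, so $n(c+1) = 9$.
\item If $1 < m \leq 2$ then $n = 3$ and $c \leq 8\sqrt{3} < 14$, so $n(c+1) \leq 45m$.
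\item If $m > 2$ then $n \leq 2m+1 \leq 5m/2$. Also $\binom{n}{r} \leq 2^{n-1} = 4^{r-1}$ and $r \leq 2m$, whence $c \leq 2^{4+1/m-2/r} \leq 16$. So again $n(c+1) \leq 45m$. \qedhere
\end{itemize}
\end{proof}

\begin{remark}
The versions for left-translates in \cite[\S3]{CS}, where the hypothesis is $|SA| \leq K|A|$, follow on applying the proposition to $B^{-1}$, $A^{-1}$ and $S^{-1}$, because $1_{B^{-1}}*1_{A^{-1}}(x) = 1_A*1_B(x^{-1})$.
\end{remark}

\section{Further remarks}\label{remarks}

\subsection{Convolutions of functions}
The function $1_A$ entered the estimates only through a variance, so the same proof applies to any function.

\begin{proposition}[$L^p$-almost-periodicity, functions]\label{functions}
Let $B$, $S$, $K$, $\epsilon$ and $m$ be as in Proposition \ref{main}, and let $g : G \to \C$ have $\norm{g}_{2m} < \infty$. Put
\[ f(x) := \frac{1}{|B|}\sum_{b \in B} g(xb^{-1}), \qquad V(x) := \frac{1}{|B|}\sum_{b \in B} |g(xb^{-1}) - f(x)|^2. \]
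Then some $T \subset S$ with $|T| \geq |S|/(2K^{45m/\epsilon})$ satisfies
\[ \norm{f(xt) - f(x)}_{2m}^{2} \leq \epsilon \norm{V}_m \leq \epsilon \norm{g}_{2m}^{2} \]
for all $t \in TT^{-1}$.
\end{proposition}
\begin{proof}
If $g$ is real, define $M_y$ with $g$ in place of $1_A$. The row averages have variance $V(x)/k$, so Lemma \ref{median} gives
\[ \left( \E |M_y(x) - f(x)|^{2m} \right)^{1/m} \leq \gamma V(x)/k. \]
If $g$ is complex, take the medians of the real and imaginary parts separately. The squared errors of the two parts add, as do their variances, so the same bound holds by the triangle inequality in $L^m$. Thus \eqref{expectation} holds with $\norm{V}_m$ in place of $\norm{f}_m$, and the rest of \S\ref{main_proof}, with the same replacement, gives the first inequality. The second holds because $V$ is at most an average of translates of $|g|^2$.
\end{proof}

Putting $p = 2m$ and replacing $\epsilon$ by $\epsilon^2$, we recover the commonly quoted form of the theorem \cite{sanders}: the bound $\norm{f(xt) - f(x)}_p \leq \epsilon \norm{g}_p$, here with $|T| \geq |S|/(2K^{23p/\epsilon^2})$.

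\subsection{Comparisons with sample averages}\label{comparisons}
Let us return to $g = 1_A$ and $f = 1_A*1_B/|B|$. The commonly quoted form bounds $\norm{f(xt)-f(x)}_{2m}^{2m}$ by $\epsilon^m|A| = \epsilon^m \norm{f}_1$, whereas Proposition \ref{main} gives $\epsilon^m \norm{f}_m^m$. The difference matters for sparse sets. Suppose that $G$ is finite, $|A| = \alpha|G|$ and $f = O(\alpha)$. To make the error a small fraction of $\norm{f}_{2m}$, the former bound requires $\epsilon$ of order $\alpha^{2-1/m}$, while for the latter $\epsilon$ of order $\alpha$ suffices. This saving is what Bloom and Sisask \cite{BS} use to obtain logarithmic bounds in Roth's theorem.

The results of \cite{CS} and \cite{BS} that achieve this saving each carry a second error term. In our normalization it is $\epsilon^{2m}|AB|$ in Theorem \ref{CS}, and a multiple of $\epsilon^{2m-1}\norm{V}_1$ in \cite[\S6]{BS}, where $V = f(1-f)$. Some such term is unavoidable in an estimate for the error of a sample average. Indeed, let $A$ consist of the identity, so that $f = 1_B/|B|$. Any average of $N$ translates of $1_A$ is at least $1/N$ at some point, and so lies at distance at least $1/N - 1/|B|$ from $f$ in $L^{2m}$. Yet for $m > 1$ we have $\norm{f}_m^m = |B|^{1-m} \to 0$ as $|B| \to \infty$. Thus \eqref{expectation} would be false if the median were replaced by the mean.

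\begin{thebibliography}{99}

\bibitem{AMS} N. Alon, Y. Matias and M. Szegedy, \emph{The space complexity of approximating the frequency moments}, J. Comput. System Sci. \textbf{58} (1999), 137--147.

\bibitem{BRTW} E. Ben-Sasson, N. Ron-Zewi, M. Tulsiani and J. Wolf, \emph{Sampling-based proofs of almost-periodicity results and algorithmic applications}, arXiv:1210.6917.

\bibitem{BS} T. F. Bloom and O. Sisask, \emph{Logarithmic bounds for Roth's theorem via almost-periodicity}, Discrete Analysis 2019:4, 20 pp.

\bibitem{CLS} E. Croot, I. {\L}aba and O. Sisask, \emph{Arithmetic progressions in sumsets and $L^p$-almost-periodicity}, Combin. Probab. Comput. \textbf{22} (2013), 351--365.

\bibitem{CS} E. Croot and O. Sisask, \emph{A probabilistic technique for finding almost-periods of convolutions}, Geom. Funct. Anal. \textbf{20} (2010), 1367--1396; arXiv:1003.2978.

\bibitem{fei} Y. Fei, \emph{Improved almost-periodicity bounds and the Bogolyubov--Ruzsa lemma}, arXiv:2611.38354.

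\bibitem{HKL} K. Hosseini, Z. Kelley and S. Lovett, \emph{Improvements and barriers on the Bogolyubov--Ruzsa theorem}, arXiv:2612.03344.

\bibitem{JVV} M. R. Jerrum, L. G. Valiant and V. V. Vazirani, \emph{Random generation of combinatorial structures from a uniform distribution}, Theoret. Comput. Sci. \textbf{43} (1986), 169--188.

\bibitem{KM} Z. Kelley and R. Meka, \emph{Strong bounds for 3-progressions}, arXiv:2302.05537.

\bibitem{LPT} K. G. Larsen, R. Pagh and J. T\v{e}tek, \emph{CountSketches, feature hashing and the median of three}, arXiv:2102.02193.

\bibitem{NY} A. S. Nemirovsky and D. B. Yudin, \emph{Problem complexity and method efficiency in optimization}, Wiley, 1983.

\bibitem{sanders} T. Sanders, \emph{On the Bogolyubov--Ruzsa lemma}, Anal. PDE \textbf{5} (2012), 627--655.

\end{thebibliography}

\end{document}
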